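\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb,enumerate,geometry,tikz-cd,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Problem}[Definition]{Problem}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fgl}{\mathfrak{gl}}
\newcommand{\Fosp}{\mathfrak{osp}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Id}{Id}
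\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Supp}{Supp}

\title[Fock space and twisted generalized Weyl algebras]{Fock space and the twisted generalized Weyl algebras of Hartwig and Serganova}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B35; 15A66}
\keywords{Twisted generalized Weyl algebra; Fock space; Lie superalgebra}

\begin{document}
\begin{abstract}
Hartwig and Serganova attached to certain integer matrices a twisted generalized Weyl algebra with a map to a Clifford or Weyl superalgebra, and determined when this map is injective. We give a short proof which uses no structure theory, only the fact that homogeneous elements act on Fock space as weighted shifts. We then recover their description of the graded support and their realizations of the spinor quotients for $\Fgl(m|n)$ and $\Fosp(m|2n)$.
\end{abstract}
\maketitle

\section{Introduction}
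Mazorchuk and Turowska \cite{MT99,MT02} defined twisted generalized Weyl (TGW) algebras by extending a construction of Bavula \cite{Bav}. A TGW algebra is a quotient by an ideal for which no generators are given, and this is the main obstacle to recognizing one. Hartwig and Serganova constructed a large family of TGW algebras that map to Weyl algebras \cite{HS16}, and then a supersymmetric version of this family \cite{HS}.

The main result of \cite{HS}, Theorems 4.1 and 4.9 there, attaches to a matrix $\ga$ a TGW algebra $\CA(\ga)$ with a homomorphism $\varphi$ to a Clifford/Weyl superalgebra $A$, and says when $\varphi$ is injective. It implies that the spinor quotients of $U(\Fgl(m|n))$ and $U(\Fosp(m|2n))$ are TGW algebras. The proof in \cite{HS}, the only one we know of, begins by writing $A$ as a matrix algebra to show that $a^*a\neq0$ for homogeneous $a\ne0$. Next $A$ is identified as a TGW algebra through the radical of its gradation form. The injectivity criterion then takes seven implications and two theorems of Hartwig and \"Oinert: the gradation form is non-degenerate, and each nonzero ideal meets the centralizer of the base ring \cite[Cor.~3.3, Thm.~3.6]{HO}.

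In this paper we remove the matrix decomposition, the gradation form and both of those theorems. What we need about a homogeneous element of $A$ is read off from its action on one basis vector of Fock space. Each condition in the criterion then says that a certain subalgebra equals the base ring, and injectivity follows from one multiplication by an adjoint. The realization of $A$ itself becomes the special case $\ga=\Id$.

Several ingredients are not new. The check of the defining relations, and the use of $a^*a$ to see that $\varphi$ is well defined, come from \cite{HS}. So does the way in which the applications are deduced. Lemma \ref{lem:words} is a weak form of \cite[Lem.~3.2]{H06}. Fock space and its bilinear form are classical; see \cite{Nis} and \cite[Sec.~2]{GPS} for this module in the super case, and \cite{MPT} for Shapovalov forms on TGW algebras. Multiplying by an adjoint to reach degree zero is a familiar device in uniqueness theorems for graph algebras, as in \cite{Tom}.

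Sections \ref{sec:tgw} and \ref{sec:cw} contain the definitions and one lemma each. The main result is proved in Section \ref{sec:family}, without appeal to any outside result, and \cite[Thms.~3.4, 4.12]{HS} follow as corollaries. Section \ref{sec:Lie} gives the application to Lie superalgebras \cite[Thms.~5.3, 5.7]{HS}.

The printed statements need some corrections, which we note where they arise. The substantial one is that two conditions in \cite[Thm.~4.9]{HS} ask for a map to be injective on the graded support, whereas the proof given there works with the condition that only $0$ is sent to $0$. We prove the theorem in the latter form. Example \ref{ex:counter} shows that the literal form is false for both conditions.

\subsection*{Notation}
The ground field $\K$ is any field of characteristic zero, and algebras are unital. An involution is a $\K$-linear map $*$ with $(ab)^*=b^*a^*$ and $a^{**}=a$. The standard bases of $\Z^m$ and $\Z^n$ are $(\Be_i)$ and $(\ep_j)$. Statements in \cite{HS} are numbered as in the arXiv version.

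\section{Twisted generalized Weyl algebras}\label{sec:tgw}

\subsection{Definitions}
Fix a commutative algebra $R$, commuting automorphisms $\si_1,\dots,\si_m$ of $R$, elements $t_1,\dots,t_m\in R$, and nonzero scalars $\mu_{ii'}=\mu_{i'i}$ for $i\ne i'$. Let $\CC$ be the algebra obtained from $R$ by adjoining $X_i,Y_i$ $(1\le i\le m)$ with relations
\begin{subequations}\label{eq:tgw}
\begin{gather}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i\qquad(r\in R),\label{eq:tgw1}\\
Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\label{eq:tgw2}\\
X_iY_{i'}=\mu_{ii'}Y_{i'}X_i\qquad(i\neq i').\label{eq:tgw3}
\end{gather}
\end{subequations}
It is $\Z^m$-graded by $\deg X_i=\Be_i=-\deg Y_i$ and $\deg R=0$. It has an involution which fixes $R$ pointwise and exchanges $X_i$ with $Y_i$.

\begin{Definition}
Let $\CI$ be the largest graded ideal of $\CC$ with $\CI_0=0$, that is, the sum of all such ideals. The \emph{TGW algebra} is $\CA=\CA_\mu(R,\si,t)=\CC/\CI$. It is \emph{consistent} if $R\to\CA$ is injective. Its \emph{support} is $\Supp\CA=\{g\in\Z^m\mid\CA_g\neq0\}$.
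\end{Definition}

Since $\CI^*=\CI$, the involution descends to $\CA$. We write $\si_g=\prod_i\si_i^{g_i}$ for $g\in\Z^m$.

\subsection{Short words}
Call a word in the $X_i,Y_i$ \emph{short} if for no $i$ does it contain both $X_i$ and $Y_i$.

\begin{Lemma}\label{lem:words}
The short words span $\CC$ as a left $R$-module. In particular $\CC_0$ is the image of $R$.
\end{Lemma}

\begin{proof}
By \eqref{eq:tgw1} the words span. In a word that is not short, take a subword $X_iwY_i$ or $Y_iwX_i$ of least length, over all $i$. Then $w$ is short and has no letter of index $i$. Let $w_X$ and $w_Y$ be the words formed by its $X$'s and by its $Y$'s. By \eqref{eq:tgw3} the subword is a scalar multiple of $w_Y(X_iY_i)w_X$ or $w_X(Y_iX_i)w_Y$. The middle factor comes from $R$, so we may move it to the left and use induction on the length. Finally, the only short word of degree zero is the empty one.
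\end{proof}

\section{The Clifford/Weyl superalgebras and Fock space}\label{sec:cw}

\subsection{Definitions}
Fix a sign $\pm$ and parities $p(1),\dots,p(n)\in\{0,1\}$, and put $\la_{jl}=\mp(-1)^{p(j)p(l)}$. Let $A$ be the superalgebra with generators $x_j,\partial_j$ of parity $p(j)$ and relations
\begin{equation}\label{eq:A}
x_jx_l=\la_{jl}x_lx_j,\qquad \partial_j\partial_l=\la_{jl}\partial_l\partial_j,\qquad \partial_jx_l=\la_{jl}x_l\partial_j+\delta_{jl}.
\end{equation}
If $p$ indices are even and $q$ are odd, this is the algebra $A^\pm_{p|q}$ of \cite{HS}. It is $\Z^n$-graded by $\deg x_j=\ep_j=-\deg\partial_j$, and $x_j^*=\partial_j$ defines an involution. Call $j$ a \emph{Weyl index} if $\la_{jj}=1$ and a \emph{Clifford index} if $\la_{jj}=-1$. In the second case $x_j^2=\partial_j^2=0$. From now on
\[
R=\K[u_1,\dots,u_n]/(u_j^2-u_j\mid j\text{ Clifford}),
\]
and $\tau_j$ is the automorphism of $R$ that sends $u_j$ to $\la_{jj}(u_j-1)$ and fixes the other $u_l$.

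\subsection{Fock space}
Let $\Lambda$ be the set of $k\in\Z_{\ge0}^n$ with $k_j\le1$ for all Clifford $j$. Let $F$ have basis $(v_k)_{k\in\Lambda}$, and put $v_k=0$ for $k\notin\Lambda$. For $k\in\Lambda$ set
\[
x_jv_k=s_j(k)\,v_{k+\ep_j},\qquad \partial_jv_k=s_j(k)\,k_j\,v_{k-\ep_j},\qquad\text{where } s_j(k)=\prod_{l<j}\la_{jl}^{k_l}.
\]
This makes $F$ an $A$-module. Indeed, for $l<j$, changing $k_l$ by one multiplies $s_j$ by $\la_{jl}$, while changing $k_j$ does not affect $s_l$. This gives \eqref{eq:A} for $j\ne l$. For $j=l$, note that $x_j^2$ and $\partial_j^2$ act as zero when $j$ is Clifford, and that for every $j$
\begin{equation}\label{eq:eigen}
x_j\partial_jv_k=k_jv_k,\qquad \partial_jx_jv_k=(1+\la_{jj}k_j)v_k.
\end{equation}
The operators $x_j$ and $\partial_j$ are adjoint for the bilinear form $\langle v_k,v_{k'}\rangle=\delta_{kk'}\,k!$, where $k!=\prod_jk_j!$. Hence $a^*$ is adjoint to $a$ for all $a\in A$.

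\begin{Lemma}\label{lem:fock}
\leavevmode
\begin{enumerate}[{\rm (a)}]
\item The module $F$ is faithful.
\item The map $u_j\mapsto\partial_jx_j$ identifies $R$ with $A_0$. For $r\in R$ and $s\ge0$,
\begin{gather}
x_jr=\tau_j(r)x_j,\qquad\partial_jr=\tau_j^{-1}(r)\partial_j,\label{eq:move}\\
\partial_j^sx_j^s=\prod_{0\le \nu<s}\tau_j^{-\nu}(u_j),\qquad x_j^s\partial_j^s=\prod_{0<\nu\le s}\tau_j^{\nu}(u_j)=\tau_j^s(\partial_j^sx_j^s).\label{eq:powers}
\end{gather}
\item Let $0\neq a\in A_d$. Then $a^*a\neq0$, and $|d_j|\le1$ for all Clifford $j$. Moreover, $a$ commutes with $R$ if and only if $d=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:A}, a nonzero $a\in A$ is a linear combination $\sum_{\alpha,\beta\in\Lambda}c_{\alpha\beta}x^\alpha\partial^\beta$ of ordered monomials. Choose $\beta$ minimal, in the componentwise order, such that some $c_{\alpha\beta}\neq0$. Then $av_\beta=\beta!\sum_\alpha\pm c_{\alpha\beta}v_\alpha\ne0$.

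(b) By \eqref{eq:eigen} the $\partial_jx_j$ act diagonally. Their joint spectrum is a product with a factor $\{0,1\}$ for each Clifford index and a factor $\Z_{>0}$ for each Weyl index. The algebra of polynomial functions on this set is $R$, so by (a) the $\partial_jx_j$ generate a copy of $R$. Now $x_j\partial_j=\tau_j(u_j)$, so $x_ju_j=\tau_j(u_j)x_j$, and $x_j$ commutes with the other $u_l$. This gives the first formula in \eqref{eq:move}, and $*$ gives the second. Induction on $s$ yields \eqref{eq:powers}. Lastly, $A_0$ is spanned by the elements $x^\alpha\partial^\alpha=\pm\prod_jx_j^{\alpha_j}\partial_j^{\alpha_j}$, which lie in $R$.

(c) By (a) there are $k,k+d\in\Lambda$ and a scalar $c\neq0$ with $av_k=c\,v_{k+d}$. Thus $|d_j|\le1$ for Clifford $j$, and
\[
\langle a^*av_k,v_k\rangle=c^2\,(k+d)!\neq0,\qquad (u_ja-au_j)v_k=\la_{jj}\,d_j\,c\,v_{k+d}.
\]
So $a^*a\ne0$, and $a$ can commute with $R$ only if $d=0$. If $d=0$ then $a\in R$.
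\end{proof}

\section{The family of TGW algebras $\CA(\ga)$}\label{sec:family}

\subsection{Construction}
An integer $n\times m$ matrix $\ga=(\ga_{ji})$, also viewed as a map $\Z^m\to\Z^n$, will be called \emph{admissible} if
\begin{enumerate}[{\rm (1)}]
\item $|\ga_{ji}|\le1$ for all $i$ and all Clifford $j$;
\item whenever $i\ne i'$, we have $\ga_{ji}\ga_{ji'}<0$ for some Clifford $j$, or $\ga_{ji}\ga_{ji'}\le0$ for all $j$.
\end{enumerate}
For such $\ga$ let $\CA(\ga)=\CA_\mu(R,\si,t)$, where
\begin{gather*}
\si_i=\prod_j\tau_j^{\ga_{ji}},\qquad \mu_{ii'}=\prod_{j,l}\la_{jl}^{\ga_{ji}\ga_{li'}},\qquad t_i=\prod_ju_{ji},\\
u_{ji}=\begin{cases}u_j(u_j+1)\cdots(u_j+\ga_{ji}-1),&\ga_{ji}>0,\\ 1,&\ga_{ji}=0,\\ \la_{jj}(u_j-1)(u_j-2)\cdots(u_j-|\ga_{ji}|),&\ga_{ji}<0.\end{cases}
\end{gather*}
For $s\ge0$ write $x_j^{(s)}=x_j^s$ and $x_j^{(-s)}=\partial_j^s$, and put
\[
b_i=x_1^{(\ga_{1i})}\cdots x_n^{(\ga_{ni})}\in A_{\ga(\Be_i)}.
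\]

\begin{Remark}
The factor $\la_{jj}$ in $u_{ji}$ does not appear in \cite{HS}. It is needed for the next theorem: if $n=m=1$, the index is Clifford and $\ga=(-1)$, then $b_1^*b_1=1-u_1$. A change of sign in $t_i$ is absorbed by rescaling $Y_i$, so $\CA(\ga)$ is the graded algebra $\CA(\ga)^\pm$ of \cite{HS}.
\end{Remark}

\begin{Theorem}\label{thm:exist}
Let $\ga$ be admissible and $\CA=\CA(\ga)$. Then $\CA$ is consistent with $\CA_0=R$. There is a unique homomorphism $\varphi:\CA\to A$ that is the identity on $R$, commutes with $*$, and sends $X_i$ to $b_i$. It maps each $\CA_g$ injectively into $A_{\ga(g)}$.
\end{Theorem}

\begin{proof}
Uniqueness is clear. We first check that $b_i,b_i^*$ satisfy the relations \eqref{eq:tgw} in place of $X_i,Y_i$. Relation \eqref{eq:tgw1} follows from \eqref{eq:move}. By \eqref{eq:powers} and condition (1),
\[
b_i^*b_i=\prod_jx_j^{(-\ga_{ji})}x_j^{(\ga_{ji})}=\prod_ju_{ji}=t_i,\qquad b_ib_i^*=\prod_j\tau_j^{\ga_{ji}}(u_{ji})=\si_i(t_i).
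\]
Let $i\neq i'$. If $\ga_{ji}\ga_{ji'}<0$ for a Clifford $j$, then in $b_ib_{i'}^*$ and in $b_{i'}^*b_i$ the letters of index $j$ multiply to $x_j^2$ or $\partial_j^2$, so both products vanish. Otherwise, by (2), it never happens that one of $b_i,b_{i'}^*$ contains $x_j$ and the other $\partial_j$. Exchanging their letters one at a time by \eqref{eq:A} then gives $b_ib_{i'}^*=\mu_{ii'}b_{i'}^*b_i$.

We obtain a homomorphism $f:\CC\to A$, compatible with $R$ and $*$, with $f(\CC_g)\subseteq A_{\ga(g)}$. Since $R$ maps onto $\CC_0$ (Lemma \ref{lem:words}) and embeds in $A$, we have $\CC_0=R$, and $f$ is injective there. All remaining claims follow from
\begin{equation}\label{eq:ideal}
\CI=\bigoplus_{g\in\Z^m}(\CC_g\cap\ker f).
\end{equation}
The right side is a graded ideal which vanishes in degree zero, so it lies in $\CI$. Conversely, if $a\in\CI_g$ then $a^*a\in\CI_0=0$. Thus $f(a)^*f(a)=0$, and $f(a)=0$ by Lemma \ref{lem:fock}(c).
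\end{proof}

\subsection{Injectivity of $\varphi$}
Let $P$ be the map on $\Z^n$ that reduces the Clifford coordinates modulo $2$.

\begin{Theorem}\label{thm:inj}
For admissible $\ga$ and $\CA=\CA(\ga)$, these five conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $R$ is maximal commutative in $\CA$;
\item the only $g\in\Supp\CA$ with $\si_g=\Id_R$ is $0$;
\item the only $g\in\Supp\CA$ with $P\ga(g)=0$ is $0$;
\item the only $g\in\Supp\CA$ with $\ga(g)=0$ is $0$;
\item $\varphi$ is injective.
\end{enumerate}
In particular, they all hold if $\ga$ or $P\ga$ is injective on $\Supp\CA$.
\end{Theorem}

\begin{proof}
Put $Z=\bigoplus_{\ga(g)=0}\CA_g$. We show that each condition means $Z=R$.

Let $0\ne a\in\CA_g$. Since $\varphi$ is injective on $\CA_g$, the element $\varphi(a)\in A_{\ga(g)}$ is nonzero, and it commutes with $R$ exactly when $a$ does. Hence
\[
a\text{ commutes with }R\iff\ga(g)=0\iff P\ga(g)=0\iff\si_g=\Id_R.
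\]
The first two equivalences are Lemma \ref{lem:fock}(c). The last holds because $\si_g(u_j)=\tau_j^{\ga(g)_j}(u_j)$, and $\tau_j$ has order $2$ for Clifford $j$ and infinite order for Weyl $j$. The centralizer of $R$ is graded, so it equals $Z$. Thus each of (i)--(iv) says that $Z=R$.

For $a\in Z$ we have $\varphi(a)\in A_0=R$ and $a-\varphi(a)\in\ker\varphi$. So (v) implies $Z=R$.

Conversely, suppose $Z=R$, let $a=\sum_ga_g\in\ker\varphi$, and fix $h\in\Z^m$. Taking the component of $\varphi(a_h^*a)=0$ in $A_0$ gives
\[
\sum_{g:\ \ga(g)=\ga(h)}\varphi(a_h^*a_g)=0.
\]
Each $a_h^*a_g$ here has degree $g-h$ and lies in $Z=\CA_0$, so it vanishes unless $g=h$. Therefore $\varphi(a_h)^*\varphi(a_h)=0$. Lemma \ref{lem:fock}(c) gives $\varphi(a_h)=0$, and Theorem \ref{thm:exist} gives $a_h=0$.
\end{proof}

\begin{Corollary}
The assignment $X_j\mapsto x_j$, $Y_j\mapsto\partial_j$ is an isomorphism $\CA_\la(R,\tau,u)\to A$.
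\end{Corollary}

\begin{proof}
The identity matrix is admissible and satisfies (iv), and its $\varphi$ is onto.
\end{proof}

\begin{Example}\label{ex:counter}
Neither (iii) nor (iv) can be replaced by injectivity on $\Supp\CA$. For (iii), take a single Clifford index and $\ga=(1)$. Then $\varphi$ is an isomorphism and $\pm1\in\Supp\CA$, but $P\ga(1)=P\ga(-1)$.

For (iv), take three Clifford indices and
\[
\ga=\begin{bmatrix}1&0&1&0\\1&-1&1&-1\\1&-1&-1&1\end{bmatrix},\qquad
\begin{aligned}b_1&=x_1x_2x_3,&b_2&=\partial_2\partial_3,\\ b_3&=x_1x_2\partial_3,&b_4&=\partial_2x_3.\end{aligned}
\]
Any two columns have opposite entries in row 2 or row 3, so $\ga$ is admissible. Write $F=F'\oplus F''$, where $F'$ is spanned by the $v_k$ with $k_2=k_3$ and $F''$ by the others. Then $b_1,b_2$ and their adjoints preserve $F'$ and kill $F''$, while $b_3,b_4$ and their adjoints preserve $F''$ and kill $F'$. A word that is nonzero in $\CA$ acts nontrivially on $F$, so it uses only the indices $1,2$ or only the indices $3,4$. Each of these pairs of columns is linearly independent. Hence (iv) holds and $\varphi$ is injective. However, $b_1b_2$ and $b_3b_4$ are nonzero, so $\Be_1+\Be_2$ and $\Be_3+\Be_4$ lie in $\Supp\CA$, and $\ga$ sends both to $\ep_1$.
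\end{Example}

\subsection{The graded support}

\begin{Corollary}
A vector $g\in\Z^m$ lies in $\Supp\CA(\ga)$ if and only if the columns $\sgn(g_i)\ga(\Be_i)$, the $i$th taken $|g_i|$ times, can be ordered so that in each Clifford row the nonzero entries alternate in sign.
\end{Corollary}

\begin{proof}
The orderings correspond to the short words of degree $g$. By Lemma \ref{lem:words} and Theorem \ref{thm:exist}, $g$ lies in the support exactly when one of these words has nonzero image in $A$. Such an image is $\pm w_1\cdots w_n$, where $w_j$ is the word in $x_j,\partial_j$ read off from row $j$. It vanishes if, for some Clifford $j$, two adjacent letters of $w_j$ agree. Otherwise it does not kill $v_k$, where $k_j$ is large for Weyl $j$, and for Clifford $j$ we take $k_j=1$ if $w_j$ ends in $\partial_j$ and $k_j=0$ if not.
\end{proof}

\section{Application to $\Fgl(m|n)$ and $\Fosp(m|2n)$}\label{sec:Lie}
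Let $n=p+q>0$, and let $A$ be $A^+_{p|q}$ or $A^-_{q|p}$. In both cases we number the indices so that the first $p$ are Clifford and the last $q$ are Weyl. Brackets denote supercommutators.

\subsection{The spinor representation}
We recall this classical construction; see \cite{Nis}, \cite[Sec.~5]{HS} or \cite[Sec.~2.2]{GPS}. Let $V$ be the span of the $x_j,\partial_j$. For $v,w\in V$ of pure parity put
\[
\la(v,w)=\mp(-1)^{p(v)p(w)},\qquad (v,w)=vw-\la(v,w)wv,\qquad v\circ w=vw+\la(v,w)wv.
\]
Then $(\cdot,\cdot)$ is a non-degenerate even form with values in $\K$, and $\Fosp(V)\simeq\Fosp(2p|2q)$. Since $v\circ w=2vw-(v,w)$,
\[
[v\circ w,y]=2(w,y)\,v+2\la(w,y)(v,y)\,w\qquad(y\in V\text{ of pure parity}).
\]
The right side is the usual isomorphism onto $\Fosp(V)$ from the super exterior square of $V$ (sign $+$) or its super symmetric square (sign $-$). It factors through the span $Q$ of the $v\circ w$, which is closed under brackets by the Leibniz rule. So $Q\simeq\Fosp(2p|2q)$. Inside $Q$, the $x_j\circ\partial_l$ span $\Fgl(p|q)$.

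For the sign $+$, adjoin to $A$ an even element $z$ with $z^2=-1$ that anticommutes with $V$. The same computation for $V\oplus\K z$ gives $Q\oplus zV\simeq\Fosp(2p+1|2q)$. As $z$ commutes with $Q$ and $(zv)(zw)=vw$, the subspace $Q\oplus V$ of $A$ is also a copy of $\Fosp(2p+1|2q)$.

Let $\Fg\subseteq A$ be one of these Lie superalgebras. The inclusion extends to the \emph{spinor representation} $\pi:U(\Fg)\to A$. Since $\Fg^*=\Fg$ and $[a,b]^*=[b^*,a^*]$, the involution lifts to $U(\Fg)$, and $\pi$ commutes with it. The elements
\[
h_j=\tfrac12\,x_j\circ\partial_j=x_j\partial_j+\tfrac12\la_{jj}=\la_{jj}\bigl(u_j-\tfrac12\bigr)
\]
span a Cartan subalgebra, whose weights are the $\Z^n$-degrees. As simple roots we take $\ep_i-\ep_{i+1}$ for $i<n$, with root vectors $e_i=x_i\partial_{i+1}$, and in the orthosymplectic cases one more:
\[
\begin{array}{c|ccc}
\Fg&\Fosp(2p|2q),\ q>0&\Fosp(2p|0),\ p>1&\Fosp(2p+1|2q)\\\hline
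\text{root}&2\ep_n&\ep_{n-1}+\ep_n&\ep_n\\
e_n&x_n^2&x_{n-1}x_n&x_n
\end{array}
\]
(We treat $\Fosp(2|0)$ as $\Fgl(1|0)$.) The $h_j$, the $e_i$ and the opposite root vectors $f_i=e_i^*$ are, up to scalars, Chevalley generators, so they generate $\Fg$ \cite{Kac}.

\subsection{Spinor quotients as TGW algebras}
Let $\zeta$ be the matrix whose columns are these simple roots.

\begin{Theorem}
Let $\Fg$ be $\Fgl(p|q)$ or $\Fosp(2p|2q)$ with $A=A^+_{p|q}$ or $A^-_{q|p}$, or let $\Fg=\Fosp(2p+1|2q)$ with $A=A^+_{p|q}$. Then $\zeta$ is admissible, and $\pi$ factors into homomorphisms of algebras with involution
\[
\begin{tikzcd}[column sep=small]
U(\Fg)\arrow[rr,"\pi"]\arrow[rd,two heads,"\psi"']&&A\\
&\CA(\zeta)\arrow[ur,hook,"\varphi"']&
\end{tikzcd}
\]
with $\psi(e_i)=X_i$, $\psi(f_i)=Y_i$ and $\psi(h_j)=\la_{jj}(u_j-\frac12)$. Hence $U(\Fg)/\Ann_{U(\Fg)}F\simeq\CA(\zeta)$.
\end{Theorem}

\begin{proof}
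The entry $2$ occurs only in a Weyl row. The only two columns with nonzero entries of equal sign in some row are $\ep_{n-1}\pm\ep_n$, when $q=0$, and they are opposite in the Clifford row $n$. So $\zeta$ is admissible. Its columns are linearly independent, so $\varphi$ is injective by Theorem \ref{thm:inj}. We have $b_i=\pi(e_i)$, and the $\pi(h_j)$ generate $R$. Therefore $\pi$ and $\varphi$ have the same image, generated by $R$ and the $b_i,b_i^*$. Take $\psi=\varphi^{-1}\pi$. Its kernel is $\ker\pi$, which is the annihilator of $F$ by Lemma \ref{lem:fock}(a).
\end{proof}

\begin{Remark}
The constant $\frac12$ in $\psi(h_j)$, printed as $1$ in \cite{HS}, is forced by $\pi=\varphi\psi$. For $\Fosp(2p|0)$ the last column $2\ep_n$ used there has to be replaced as above, since $x_n^2=0$.
\end{Remark}

\section{An open problem}
When there are no Clifford indices, $\varphi$ is injective exactly when $\ga$ is \cite{HS16}. Example \ref{ex:counter} shows that this fails in general, even after restricting $\ga$ to the support.

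\begin{Problem}
Classify the admissible matrices with linearly dependent columns for which $\varphi$ is injective.
\end{Problem}

\end{document}
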